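\documentclass[aps,nofootinbib,11pt]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[hidelinks]{hyperref}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{Sign and size of the charm elliptic flow generated by the glasma in pA collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive analytically the elliptic flow that heavy quarks acquire from the glasma in proton--nucleus collisions, including its orientation with respect to the bulk. The Yang--Mills and Wong equations are solved at leading order in the color charge density of the proton and to all orders in that of the nucleus, for quarks that form early and are followed until the fields have decayed. First, we obtain the nuclear modification factor and all flow harmonics in a statistically homogeneous glasma, in closed form and for any quark velocity. Only one gluon polarization contributes, and its anisotropy is passed to charm quarks with reversed sign. Then, we consider a proton made of hotspots colliding with a uniform nucleus, in two complementary limits: a dense nucleus at any quark velocity, and slow quarks at any nuclear saturation scale. In both we show that the charm $v_2$ relative to the participant plane is \emph{negative}, and we give a sharp bound on its magnitude. With the parameters of a recent lattice study, the bound is about $10^{-3}$ for the $J/\psi$. Within these approximations, deflection by the glasma does not explain the positive $J/\psi$ flow measured against light hadrons in p-Pb collisions, if the flow of those hadrons follows the collision geometry.
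\end{abstract}

\maketitle

\section{Introduction}

High-energy nuclear collisions give access to QCD in the regime of strong color fields. In the Color Glass Condensate (CGC) description \cite{MV}, the matter present just after the impact is a classical gluon field, the glasma \cite{KMW,LM}, which decays within a few tenths of a fm/c. Heavy quarks form early enough to be deflected by it. Their momentum broadening and spectra have been studied extensively on the lattice \cite{RD,Av1,Av2}; see \cite{AvRev} for a review.

One reason for this interest is the positive elliptic flow of prompt $J/\psi$ in high-multiplicity p-Pb collisions \cite{CMS}, which transport in a hot medium underpredicts \cite{DR}. Correlated eikonal scattering on the nucleus during the production process has been proposed as an explanation \cite{Zhang}. Parisi, Murgana, Greco and Ruggieri \cite{Parisi} recently proposed a different one, the deflection of charm quarks after their production. They solved the Wong equations \cite{Wong} in a lattice glasma and found a charm $v_2$ peaking at $0.018$--$0.025$ for a proton hitting a uniform nucleus (``p-wall''). From this they concluded that the early stage may supply a large part of the measured $J/\psi$ flow.

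The $v_2$ of Ref.~\cite{Parisi} is defined with other charm quarks as the reference. It therefore measures the size of the charm anisotropy and leaves its direction open. Experiments correlate the $J/\psi$ with light hadrons, and the result depends on the angle between the two event planes, as is familiar from jet quenching \cite{NH}.

In this work we compute this signed quantity. Our main result, Eq.~\eqref{main}, is that the glasma-induced flow relative to the participant plane is negative and obeys a sharp bound. We also obtain the exact leading-order relation between gluon and heavy-quark harmonics, Eq.~\eqref{transfer}, and a bound that holds for any reference determined by the proton, Eq.~\eqref{any}.

We build on the dilute--dense solution of Dumitru and McLerran \cite{DM} and on the standard quasilinear expansion of the Vlasov equation, applied to color fields in \cite{ABM,CCM}. Bessel-function modes have been used for the broadening of lightlike partons \cite{IMS} and for field correlators \cite{GL,RF} in the weak-field glasma. The influence of geometry on the initial anisotropy of light partons was studied in \cite{IR,KS}. To our knowledge, the three results just listed have not been obtained before.

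The article is organized as follows. Section~\ref{s2} specifies the glasma and Section~\ref{s3} derives the heavy-quark response. Section~\ref{s4} treats the nuclear modification factor and Section~\ref{s5} the elliptic flow. Section~\ref{s6} contains our conclusions.

\section{The dilute--dense glasma}\label{s2}

Bold symbols are transverse vectors. We write $a_\pm=a_x\pm ia_y$, $\int_k=\int d^2k/(2\pi)^2$ and $d_A=N_c^2-1$. Repeated color indices are summed.

\subsection{Color sources of the proton and of the nucleus}

We use the p-wall model of Ref.~\cite{Parisi}. The proton charges are Gaussian, with
\begin{equation}
g^2\av{\rho^a(\bm x)\rho^b(\bm y)}=\lambda\,T_p(\bm x)\,\delta^{ab}\delta^{(2)}(\bm x-\bm y),\qquad
T_p(\bm x)=\frac13\sum_{i=1}^3\frac{e^{-(\bm x-\bm x_i)^2/2B_q}}{2\pi B_q}.
\label{rho}
\end{equation}
The hotspot centers $\bm x_i$ are independent Gaussian vectors with variance $B_{cq}$ per component. The parameters of \cite{Parisi} are $B_q=0.3$~GeV$^{-2}$, $B_{cq}=4$~GeV$^{-2}$ and $\lambda=1.25^2(2\pi^2/N_c)\,\alpha_s\,xg\simeq12.15$, for $\alpha_s=0.3$ and $xg=3.94$. To first order in $\rho$ the field of the proton is
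\begin{equation}
\bm\alpha^a(\bm x)=\int d^2y\,\rho^a(\bm y)\,\frac{\kappa(r)\,\hat{\bm r}}{2\pi r},\qquad
\bm r=\bm x-\bm y,\qquad \kappa(r)=mrK_1(mr).
\label{alpha}
\end{equation}
Here $m$ is the infrared regulator. One has $0<\kappa\le1$, with $\kappa=1$ for an unscreened field.

The nucleus enters through its adjoint Wilson line $U$, with $\av{U^{ca}(\bm x)U^{cb}(\bm y)}=\delta^{ab}S(|\bm x-\bm y|)$. The dipole $S$ decays over a distance $1/Q_s$. In the McLerran--Venugopalan (MV) model with many color sheets and parameter $\mu_A$,
\begin{equation}
S(r)=\exp\left\{-\frac{N_c(g^2\mu_A)^2}{4\pi m^2}\left[1-mrK_1(mr)\right]\right\}.
\label{SMV}
\end{equation}
Since $mrK_1(mr)=\int_0^\infty dt\,e^{-t-m^2r^2/4t}$, expanding the exponential in powers of $mrK_1$ shows that
\begin{equation}
S(r)=\int d\pi(\omega)\,e^{-\omega r^2}
\label{mix}
\end{equation}
for a probability measure $\pi$ on $\omega\ge0$.

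\subsection{Fields after the collision}

We use the following result of Ref.~\cite{DM}, Eqs.~(19)--(38) there. To first order in $\rho$ and to all orders in the nuclear field, a gauge rotation turns the Yang--Mills equations in the gauge $A_\tau=0$ into free equations. Up to a static pure gauge, the solution is
\begin{equation}
\bm A^a(\tau,\bm k)=\bm a^a(\bm k)J_0(k\tau),\qquad A^a_\eta(\tau,\bm k)=\tau\,b^a(\bm k)J_1(k\tau).
\label{modes}
\end{equation}
The field $\bm a$ is the divergence-free part of $U\bm\alpha$. Its curl is the initial longitudinal magnetic field $\epsilon_{ij}(\partial_iU)\alpha_j$, and $\bm a(\bm k)$ points along $\bm e=\hat{\bm z}\times\hat{\bm k}$. Up to a sign, $kb(\bm k)$ is the Fourier transform of the initial longitudinal electric field $(\partial_iU)\alpha_i$. We call these two polarizations $B$ and $E$. Their gluon spectra are
\begin{equation}
\frac{dN_B}{d^2k\,dy}=\frac{|\bm a^a(\bm k)|^2}{\pi(2\pi)^2},\qquad
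\frac{dN_E}{d^2k\,dy}=\frac{|b^a(\bm k)|^2}{\pi(2\pi)^2}.
\label{number}
\end{equation}

\section{Heavy quark response to the glasma}\label{s3}

Quarks of mass $M$ are created at time $\tau_0$ and mid-rapidity, with $p_z=0$. Their distribution is $w(\bm x)f(E)$, where $E=\sqrt{M^2+p^2}$, $p$ is the transverse momentum and $\int d^2x\,w=1$. The profile $w$ does not depend on the color configuration. We write $\bm v=\bm p/E$, and primes on $f$ denote $d/dE$.

The initial color charges are isotropic:
\begin{equation}
\av{Q^a}=0,\qquad \av{Q^aQ^b}=C_R\,\delta^{ab}/d_A .
\end{equation}
The quantum value for a quark is $C_R=4/3$. The classical charges used in Ref.~\cite{Parisi} have $C_R=4$; see \cite{Av1,Av2} on this factor of three.

\subsection{Reduction to an Abelian problem}

The change $\delta f$ of the spectrum starts at order $\rho^2$, because the first-order force is linear in $Q$. At order $\rho^2$ the force receives contributions from the second-order field strength and from the precession of $Q$. Both are again linear in the initial $Q$ and average to zero. The remaining terms are those of a particle in the Abelian potential $\cA_\mu=gQ^aA^a_\mu$, with constant $Q$ and with $A$ given by Eq.~\eqref{modes}.

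Boost invariance conserves the momentum conjugate to $\eta$. After eliminating the longitudinal motion, the Wong equations become, to this order,
\begin{equation}
\frac{d\bm p}{d\tau}=\bm F-\frac{\cA_\eta(\tau,\bm x)-\cA_\eta(\tau_0,\bm x_0)}{\tau^2E}\,\nabla\cA_\eta(\tau,\bm x),\qquad
\bm F=-\frac{d\bm\cA}{d\tau}+v_j\nabla\cA_j ,
\label{eom}
\end{equation}
where $\bm x_0$ is the production point.

\subsection{Statistically homogeneous fields}

Consider a field ensemble that is translation invariant but not necessarily isotropic. Let $\cP_B(\bm k)$ and $\cP_E(\bm k)$ be the color-summed power spectra of $\bm a$ and $b$, multiplied by $g^2C_R/d_A$. By Eq.~\eqref{number},
\begin{equation}
\sigma^2\equiv\int_k\cP_B=\frac{4\pi^2\alpha_sC_R}{d_A}\,\frac{dN_B}{d^2x\,dy}.
\label{sigma}
\end{equation}
The averaged result does not depend on $\bm x_0$, so we may take $w$ uniform.

Let $\Delta\bm p(t)=\int_{\tau_0}^t\bm F\,dt'$ along a straight line. The Lorentz force obeys $\nabla_p\cdot\bm F=0$, so the first-order solution of the Vlasov equation is $f_1=-f'\,\bm v\cdot\Delta\bm p$. We insert it in the second-order equation and average, which removes the streaming term. This gives
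\begin{equation}
\delta f=\nabla_p\cdot\left(\bm Wf'-\bm d\,f\right),\qquad
\bm W=\int_{\tau_0}^\tau dt\,\av{\bm F(t)\;\bm v\cdot\Delta\bm p(t)},
\label{QL}
\end{equation}
where $\bm d$ is the averaged time integral of the $\cA_\eta$ term in Eq.~\eqref{eom}.

For a mode $\bm k$, set $u=\bm v\cdot\hat{\bm k}$, $v_e=\bm v\cdot\bm e$, $s=kt$, $s_0=k\tau_0$, and
\begin{equation}
j(s)=J_0(s)\,e^{iu(s-s_0)},\qquad j_0=J_0(s_0),\qquad \zeta(s)=i\int_{s_0}^sds'\,j(s').
\end{equation}
The kick per unit amplitude is $\bm\Delta=\bm e\,(j_0-j)+\hat{\bm k}\,v_e\zeta$, and $\bm W=\int_k\cP_B\,\mathrm{Re}\int ds\,(d\bm\Delta/ds)(\bm v\cdot\bm\Delta)^*$. Because $\mathrm{Re}(j^*d\zeta/ds)=0$, the integrand is a total derivative. Hence
\begin{equation}
\bm W=\int_k\cP_B\left\{\bm e\,v_e\left[\tfrac12|j_0-j|^2-u\,\mathrm{Re}(j\zeta^*)\right]
+\hat{\bm k}\,v_e^2\left[j_0\,\mathrm{Re}\,\zeta+\tfrac12u|\zeta|^2\right]\right\}_{s=k\tau}.
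\label{W}
\end{equation}
In $\bm d$, the equal-time product is the gradient of $\cA_\eta^2/2$ and averages to zero. The other product gives
\begin{equation}
\bm d=-\frac1E\int_k\cP_E\,\hat{\bm k}\,s_0J_1(s_0)\int_{s_0}^{k\tau}\frac{ds}{s}\,J_1(s)\sin[u(s-s_0)].
\label{drift}
\end{equation}
Equations \eqref{QL}--\eqref{drift} hold for all $\tau_0$, $\tau$ and $v<1$.

We now take $k\tau_0\to0$ and $k\tau\to\infty$. This limit is understood from here on, unless stated otherwise. Then $\bm d\to0$, $j_0\to1$ and $j\to0$. Moreover $\zeta\to i/\sqrt{1-u^2}$, since $\int_0^\infty ds\,J_0(s)e^{ius}=1/\sqrt{1-u^2}$ for $|u|<1$. The integrands stay bounded, so $\delta f$ converges when integrated over any smooth momentum bin. We find
\begin{equation}
\bm W=\frac12\int_k\cP_B\left[\bm e\,v_e+\hat{\bm k}\,u\,\frac{v_e^2}{1-u^2}\right].
\end{equation}
The factor $v_e^2/(1-u^2)=p_e^2/(M^2+p_e^2)$ does not depend on $\bm p\cdot\hat{\bm k}$. The divergence of the bracket is therefore $(1-v_e^2)/E+v_e^2/E=1/E$. Its scalar product with $\bm v$ is $v_e^2/(1-u^2)$. Thus
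\begin{equation}
\delta f=\frac12\int_k\cP_B(\bm k)\left[\frac{v_e^2}{1-u^2}\,f''+\frac{f'}{E}\right].
\label{df}
\end{equation}
The harmonics follow from the Poisson kernel. With $\theta$ the angle between $\bm p$ and $\bm k$,
\begin{equation}
\frac{v_e^2}{1-u^2}=1-\frac{1-v^2}{1-v^2\cos^2\theta}
=1-\frac ME-\frac{2M}{E}\sum_{n\ge1}\left(\frac{E-M}{E+M}\right)^n\cos2n\theta .
\label{harm}
\end{equation}

For each mode, the formation time corrects Eq.~\eqref{df} only at order $s_0^2$. Indeed $\bm d=O(s_0^2)$, and at late times $\zeta=(i+us_0)/\sqrt{1-u^2}-is_0+O(s_0^2)$, so the linear terms cancel in Eq.~\eqref{W}.

\section{\texorpdfstring{$R_{pA}$}{RpA} of charm quarks}\label{s4}

The angular average of Eq.~\eqref{df} is
\begin{equation}
R_{pA}=1+\frac{\sigma^2}{2Ef}\,\frac{d}{dE}\left[(E-M)f'\right].
\label{RpA}
\end{equation}
The glasma enters only through $\sigma^2$. All curves therefore cross unity at the same momentum, the solution of $(E-M)f''+f'=0$.

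We take $M=1.3$~GeV and the FONLL fit used in \cite{Parisi}, $f\propto(1+x_3p^{x_1})^{-x_2}$, with $x_1=1.95061$, $x_2=3.13695$, $x_3=0.0751663$ and $p$ in GeV. Define
\begin{equation}
q=\frac{x_3p^{x_1}}{1+x_3p^{x_1}},\qquad \Lambda=\frac{x_1}{2}(x_2+1)\,q+1-\frac{x_1}{2}.
\end{equation}
Then
\begin{equation}
\frac{f'}{f}=-\frac{x_1x_2\,qE}{p^2},\qquad
\frac{f''}{f}=\frac{x_1x_2\,q}{p^2}\left[\frac{2E^2\Lambda}{p^2}-1\right].
\label{fonll}
\end{equation}
The crossing is at $p\simeq2.3$~GeV. Ref.~\cite{Parisi} observed a common crossing point near $2.5$~GeV for all the systems it simulated.

We will need that $f''>0$ for every $p>0$. For $p\le1$, one has $q\ge0.0699\,p^2$ and so $\Lambda\ge0.306\,p^2$, while $2E^2\ge3.38$. For $1\le p^2\le2$, one has $\Lambda\ge0.306$ and $2E^2/p^2\ge3.69$. For $p^2\ge2$, one has $\Lambda>0.54$. In each range the bracket in Eq.~\eqref{fonll} is positive.

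\section{Elliptic flow \texorpdfstring{$v_2$}{v2}}\label{s5}

\subsection{Flow relative to a reference}

Let $V_n(p)$ be the average of $e^{in\phi}$ over the heavy quarks of momentum $p$ in an event. A two-particle correlation with a reference flow vector $V_{\rm ref}$ measures
\begin{equation}
v_2\{{\rm ref}\}(p)=\frac{\mathrm{Re}\av{V_2(p)V_{\rm ref}^*}}{\av{|V_{\rm ref}|^2}^{1/2}} .
\label{v2def}
\end{equation}
In the hydrodynamic description of p-Pb collisions, the flow vector of light hadrons is approximately a positive multiple of the eccentricity \cite{Schenke}. In the p-wall model the eccentricity is dominated by the hotspot positions \cite{DLS}. We therefore take as our main reference
\begin{equation}
\cE_2=-\frac{\int d^2x\,T_p(\bm x)\,x_+^2}{\int d^2x\,T_p(\bm x)\,|\bm x|^2},
\end{equation}
with the origin at the center of $T_p$. This defines the flow relative to the participant plane, $v_2\{\cE_2\}$. Adding to the reference a component uncorrelated with $V_2$ and $\cE_2$ reduces $|v_2|$ and keeps its sign.

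\subsection{Results: from gluon to charm anisotropy}

Let $V^B_{2n}=\sigma^{-2}\int_k\cP_B\,e^{2in\phi_k}$ be the momentum-integrated harmonics of the $B$ gluons. In a homogeneous ensemble, Eqs.~\eqref{df} and \eqref{harm} give vanishing odd harmonics and
\begin{equation}
\boxed{\;V_{2n}(p)=-\frac{\sigma^2}{2}\,\frac ME\left(\frac{E-M}{E+M}\right)^n\frac{f''}{f}\;V^B_{2n}\;}
\label{transfer}
\end{equation}
For $n=1$ we write this as
\begin{equation}
V_2=-\tfrac12\sigma^2\chi\,V_2^B,\qquad \chi(p)\equiv\frac ME\,\frac{E-M}{E+M}\,\frac{f''}{f}.
\label{chi}
\end{equation}
By Section~\ref{s4}, $\chi>0$ for charm. A gluon anisotropy shared equally by the two polarizations thus produces a charm anisotropy of the opposite sign. The physical reason is that the electric field of a gluon is perpendicular to its momentum.

\subsection{Results: charm anisotropy in p-wall collisions}

A pA glasma is not homogeneous. We solve it in two limits:
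\begin{itemize}
\item[(D)] a dense nucleus and any quark velocity, with $1/Q_s\ll\tau\ll R$, where $R$ is the scale on which $\bm\alpha$ varies;
\item[(S)] slow quarks and any $Q_s$ and hotspot size, with $M\to\infty$ at a fixed spectrum in $p$, followed by $\tau\to\infty$.
\end{itemize}
We will show that in both, the flow vector averaged over color charges at fixed hotspot positions is
\begin{equation}
\overline V_2=\cN\int d^2x\,d^2y\;w(\bm x)\,T_p(\bm y)\,\frac{e^{2i\phi_r}}{r^2}\,\Phi(r),\qquad
\cN=\frac{C_R\lambda\,\chi(p)}{32\pi^2},\qquad 0<\Phi\le1 .
\label{master}
\end{equation}
Here $\bm r=\bm x-\bm y$, and the integral over its angle $\phi_r$ is done first. In limit (S), $\chi$ takes its $M\to\infty$ value $(\partial_p^2f-\partial_pf/p)/4f$. For the FONLL fit this equals $x_1x_2q\Lambda/2p^2$, which is also positive.

\subsubsection{Dense nucleus}

We give $\rho$ a short-distance cutoff, to be removed at the end, so that $\bm\alpha$ is smooth. By causality, a quark is sensitive only to the initial field strengths within $2\tau$ of its production point. As $\tau/R\to0$ we may replace $\bm\alpha$ in that region by the constant $\bm\alpha(\bm x_0)$. The average over the nucleus is then homogeneous, with
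\begin{equation}
\cP_B=\frac{g^2C_R}{d_A}\,\tilde S(k)\,(\bm e\cdot\bm\alpha^a)^2,\qquad
\cP_E=\frac{g^2C_R}{d_A}\,\tilde S(k)\,(\hat{\bm k}\cdot\bm\alpha^a)^2 .
\label{local}
\end{equation}
Here $\tilde S$ is the Fourier transform of $S$ and $\int_k\tilde S=1$. The weight $S(\infty)$ of the mode $k=0$ vanishes in this limit. The angular average of $e^{2i\phi_k}(\bm e\cdot\bm\alpha)^2$ is $-\alpha_+^2/4$. Equation~\eqref{chi} then gives, for each proton configuration,
\begin{equation}
V_2=\frac{g^2C_R\,\chi}{8d_A}\int d^2x\,w(\bm x)\,\alpha^a_+(\bm x)\,\alpha^a_+(\bm x).
\label{pol}
\end{equation}
Averaging with Eqs.~\eqref{rho} and \eqref{alpha} yields Eq.~\eqref{master} with $\Phi=\kappa^2$.

The sum $\cP_B+\cP_E$ in Eq.~\eqref{local} is isotropic. In this limit the gluons have no elliptic flow, while the charm quarks do. The charm anisotropy measures the linear polarization of the field of the proton. The two flows therefore need not have the same dependence on the nuclear density, and Ref.~\cite{Parisi} indeed found opposite trends.

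\subsubsection{Slow quarks}

For $M\to\infty$ the quark stays at $\bm x_0$, and Eq.~\eqref{eom} gives $\Delta\bm p=\bm\cA(\tau_0,\bm x_0)-\bm\cA(\tau,\bm x_0)\to gQ^a\bm a^a(\bm x_0)$. Expanding $f(\bm p-\Delta\bm p)$ to second order, we obtain, for any $w$,
\begin{equation}
V_2=\frac\chi2\av{(\Delta p_+)^2}=\frac{g^2C_R\,\chi}{2d_A}\int d^2x\,w\,a^a_+a^a_+ .
\label{slow}
\end{equation}
By Eq.~\eqref{rho}, different source points contribute additively to the color average. It is thus enough to consider one source at the origin. In the rest of this subsection, $U$ is a real scalar field with covariance $S$, and $\bm a$ is the divergence-free part of $U\kappa\hat{\bm r}/r$. Its curl is
\begin{equation}
B=-\frac{\kappa(r)}{r^2}\,\partial_\phi U .
\label{curl}
\end{equation}
Reflection symmetry gives $\av{a_ra_\phi}=0$. Equation~\eqref{slow} then takes the form \eqref{master} with
\begin{equation}
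\Phi(r)=4r^2\av{a_r^2-a_\phi^2}.
\end{equation}
It remains to prove that $0<\Phi\le1$.

\emph{Positivity.} Expand $U=\sum_nU_n(r)e^{in\phi}$ and write $\bm a=\hat{\bm z}\times\nabla\Psi$ with $\nabla^2\Psi=B$. The radial Green function is $-(r_</r_>)^{|n|}/2|n|$, and $n=0$ does not contribute. The harmonics of $\bm a$ are
\begin{equation}
a_{r,n}=\frac{|n|}{2r}(X_n+Y_n),\qquad a_{\phi,n}=\frac{in}{2r}(Y_n-X_n),
\end{equation}
where
\begin{equation}
X_n=\int_0^r\frac{ds}{s}\left(\frac sr\right)^{|n|}\kappa(s)U_n(s),\qquad
Y_n=\int_r^\infty\frac{ds}{s}\left(\frac rs\right)^{|n|}\kappa(s)U_n(s).
\end{equation}
Only the cross term survives in $|a_{r,n}|^2-|a_{\phi,n}|^2=n^2\,\mathrm{Re}(X_nY_n^*)/r^2$. With $S_n(s,s')=\av{U_n(s)U_n^*(s')}$, this gives
\begin{equation}
\Phi(r)=8\sum_{n\ge1}n^2\int_0^r\frac{ds}{s}\int_r^\infty\frac{ds'}{s'}\left(\frac{s}{s'}\right)^n\kappa(s)\kappa(s')\,S_n(s,s').
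\label{series}
\end{equation}
By Eq.~\eqref{mix}, $S_n=\int d\pi(\omega)\,e^{-\omega(s^2+s'^2)}I_n(2\omega ss')>0$. Hence $\Phi>0$. Moreover, at fixed $S$, replacing $\kappa$ by $1$ can only increase $\Phi$.

\emph{Closed form for $\kappa=1$.} Since $\nabla\cdot\bm a=0$, we have $\partial_j(a_ia_j-\delta_{ij}\bm a^2/2)=-B\epsilon_{ij}a_j$. The average of the radial component reads
\begin{equation}
\frac{d\Phi}{dr}=-8r^2\av{B\,a_\phi}.
\end{equation}
Place $\bm x=(r,0)$ and write $\bm y=\bm x+\ell(\cos\psi,\sin\psi)$. The Biot--Savart law gives $a_\phi(\bm x)=-\int_0^\infty d\ell\,\av{\cos\psi\,B(\bm y)}_\psi$, where $\av{\cdot}_\psi$ is the angular average. Let dots denote derivatives of $S(\ell)$ with respect to $\ell^2$. Equation~\eqref{curl} gives
\begin{equation}
\av{B(\bm x)B(\bm y)}=-\frac{2\,\bm x\cdot\bm y\,\dot S+4(\bm x\times\bm y)^2\,\ddot S}{r^2y^2}.
\end{equation}
To do the angular averages, expand $(\bm x\cdot\bm y-i\,\bm x\times\bm y)/y^2=r/(r+\ell e^{i\psi})$ in powers of $t=\min(\ell/r,r/\ell)$, and use $\bm x\times\bm y=r\ell\sin\psi$. One finds
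\begin{equation}
\av{\cos\psi\,\frac{\bm x\cdot\bm y}{y^2}}_\psi=\frac t2\,\mathrm{sgn}(\ell-r),\qquad
\av{\cos\psi\,\frac{(\bm x\times\bm y)^2}{y^2}}_\psi=-\frac{r\ell t^2}{4}.
\end{equation}
Therefore
\begin{align}
\frac14\frac{d\Phi}{dr}
&=\frac1r\int_0^{r^2}d\ell^2\,(\dot S+\ell^2\ddot S)+\int_{r^2}^\infty\frac{d\ell^2}{\ell^2}\,(r^3\ddot S-r\dot S)\nonumber\\
&=-\int_r^\infty d\ell\,\frac{dS}{d\ell}\left(\frac{r}{\ell^2}-\frac{r^3}{\ell^4}\right)
=\int_r^\infty d\ell\,(1-S)\left(\frac{2r}{\ell^3}-\frac{4r^3}{\ell^5}\right).
\end{align}
The first integral in the first line equals $r\dot S$ at $\ell=r$. It cancels the boundary term that arises when the second is integrated by parts.

Near the source $B$ is of order $1/r$, up to logarithms. So $\bm a$ grows only logarithmically there, and $\Phi(0)=0$. Integrating in $r$, we obtain
\begin{equation}
\boxed{\;\Phi(r)=4\int_r^\infty d\ell\left(\frac{r^2}{\ell^3}-\frac{r^4}{\ell^5}\right)\left[1-S(\ell)\right]\;}
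\label{Phi}
\end{equation}
The weight multiplying $1-S$ is nonnegative and integrates to one. This proves $\Phi\le1$ and completes the derivation of Eq.~\eqref{master}.

For $Q_sr\to\infty$, Eq.~\eqref{Phi} gives $\Phi\to1$, in agreement with the independent calculation in limit (D) at $\kappa=1$. The approach is fast, because $1-\Phi(r)\le S(r)$. For $g^2\mu_A=2$~GeV and $m=0.2$~GeV, one has $S\simeq6\times10^{-4}$ at the rms distance $2\sqrt{B_{cq}}$ between hotspots.

\subsection{Results: sign and size of the charm \texorpdfstring{$v_2$}{v2}}

For a uniform nucleus, binary-collision scaling gives $w=T_p$. We do the Gaussian integrals in Eq.~\eqref{master} for each pair of hotspots. Terms with $\bm x$ and $\bm y$ in the same hotspot vanish by rotational symmetry. With $\bm r_{ij}=\bm x_i-\bm x_j$, the others give
\begin{equation}
\overline V_2=\frac{2\cN}{9}\sum_{i<j}\cK(r_{ij})\,e^{2i\phi_{ij}},\qquad
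\cK(r)=\int_0^\infty\frac{ds}{2B_q\,s}\,e^{-(r^2+s^2)/4B_q}\,I_2\!\left(\frac{rs}{2B_q}\right)\Phi(s).
\label{pairs}
\end{equation}
For $\Phi=1$ the smeared function is $1/r_-^2=-\partial(1/r_-)/\partial r_-$. By Gauss's law, the smearing turns $1/r_-$ into $(1-e^{-r^2/4B_q})/r_-$. Since $I_2>0$ and $0<\Phi\le1$, it follows that
\begin{equation}
0<\cK(r)\le\frac{1}{r^2}\left[1-\left(1+\frac{r^2}{4B_q}\right)e^{-r^2/4B_q}\right]<\frac1{r^2}.
\label{Kbound}
\end{equation}

To average over the positions, introduce the Jacobi coordinates $Z_1=(\bm x_1-\bm x_2)_+/\sqrt2$ and $Z_2=(\bm x_1+\bm x_2-2\bm x_3)_+/\sqrt6$. In terms of these,
\begin{equation}
\cE_2=-\frac{Z_1^2+Z_2^2}{|Z_1|^2+|Z_2|^2+6B_q}.
\end{equation}
The $Z_n$ are independent and have uniform phases, and the $t_n=|Z_n|^2/2B_{cq}$ are unit exponential variables. The sum $t=t_1+t_2$ has density $te^{-t}$. The ratio $t_1/t$ is uniform on $[0,1]$ and independent of $t$.

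The three pairs in Eq.~\eqref{pairs} contribute equally to $\av{V_2\cE_2^*}$. For the pair $(1,2)$, the term $Z_2^2$ drops out in the phase average. With $\beta=3B_q/B_{cq}$ and $r_{12}^2=4B_{cq}t_1$, we find
\begin{equation}
\av{V_2\cE_2^*}=-\frac{2\cN}{3}\av{\frac{t_1\,\cK(r_{12})}{t+\beta}},\qquad
\av{|\cE_2|^2}=\frac23\av{\frac{t^2}{(t+\beta)^2}}.
\label{corr}
\end{equation}
The correlation is strictly negative when $\chi>0$. To bound it, use $t_1\cK<1/4B_{cq}$ together with
\begin{equation}
\av{\frac1{t+\beta}}=\av{\frac{t_1}{t_1+\beta}}\le\av{\frac{t}{t+\beta}}\le\av{\frac{t^2}{(t+\beta)^2}}^{1/2}.
\end{equation}
The equality follows from the densities of $t$ and $t_1$, the next step from $t_1\le t$, and the last from the Cauchy--Schwarz inequality.

We arrive at our main result. In both limits (D) and (S), at every momentum with $\chi(p)>0$, and hence at every $p>0$ for charm,
\begin{equation}
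\boxed{\;-\frac{C_R\,\lambda\,\chi(p)}{64\sqrt6\,\pi^2B_{cq}}\;<\;v_2\{\cE_2\}(p)\;<\;0\;}
\label{main}
\end{equation}
The bound does not depend on $Q_s$, $m$ or $B_q$. It is sharp, since it is approached for $B_q\to0$ and $\Phi\to1$. The proof holds for every $\beta\ge0$, so $\cE_2$ may be computed with any common radial profile of finite width for the hotspots.

The sign has a simple origin. Charges in different hotspots add incoherently, and each kicks a quark preferentially along the line joining them. Such lines lie mostly along the long axis of the proton, whereas hydrodynamic flow develops along the short axis.

Where the two limits overlap, finite times are easily restored. Each mode in Eq.~\eqref{slow} acquires the factor $J_0(k\tau_0)-J_0(k\tau)$, so $V_2$ is multiplied by
\begin{equation}
\mathcal T=\int_k\tilde S(k)\left[J_0(k\tau_0)-J_0(k\tau)\right]^2 .
\end{equation}
Since $\tilde S\ge0$ and $-0.41<J_0\le1$, one has $0<\mathcal T<2$. In this overlap the sign thus holds for all $\tau_0<\tau\ll R$.

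For $S=e^{-Q_s^2r^2/4}$, Weber's integral gives $\int_k\tilde S\,J_0(k\tau)J_0(k\tau')=e^{-Q_s^2(\tau^2+\tau'^2)/4}I_0(Q_s^2\tau\tau'/2)$. With $Q_s=2$~GeV and the times used in \cite{Parisi}, $\tau_0=0.077$~fm/c and $\tau=0.4$~fm/c, this yields $\mathcal T\simeq0.85$.

\subsection{Results: other references}

Color fluctuations in the proton add to $V_2$ a part uncorrelated with $\cE_2$. This part does contribute when charm quarks serve as their own reference. We bound it in limit (D), for $\kappa=1$. Equation~\eqref{pol} then reads
\begin{equation}
V_2=\frac{\cN g^2}{\lambda d_A}\int d^2y\,d^2y'\,\rho^a(\bm y)\rho^a(\bm y')L(\bm y,\bm y'),\qquad
L=\int\frac{d^2x\;T_p(\bm x)}{(\bm x-\bm y)_-(\bm x-\bm y')_-}.
\end{equation}
At fixed hotspot positions, Wick's theorem gives
\begin{equation}
\av{|V_2|^2}=|\overline V_2|^2+\frac{2\cN^2}{d_A}\int d^2y\,d^2y'\,T_p(\bm y)T_p(\bm y')\,|L|^2 .
\label{wick}
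\end{equation}

Consider first a single normalized hotspot at the origin, and let $h(y)=(1-e^{-y^2/2B_q})/y^2$. Partial fractions and Gauss's law give $|L|=|\bm yh-\bm y'h'|/|\bm y-\bm y'|$, where $h=h(y)$ and $h'=h(y')$. Now
\begin{equation}
|\bm yh-\bm y'h'|^2=hh'\,|\bm y-\bm y'|^2+(h-h')(y^2h-y'^2h').
\end{equation}
The last term is nonpositive, because $h$ decreases and $y^2h$ increases. Hence $|L|^2\le hh'$.

For three hotspots, the Cauchy--Schwarz inequality then gives $|L|^2\le\bar h(\bm y)\bar h(\bm y')$, with $\bar h(\bm y)=\frac13\sum_ih(|\bm y-\bm x_i|)$. Write $h(y)=\int_0^{1/2B_q}d\omega\,e^{-\omega y^2}$. The overlap of two Gaussians is largest when their centers coincide, so
\begin{equation}
\int d^2y\,T_p\,\bar h\le\int_0^{1/2B_q}\frac{d\omega}{1+2B_q\omega}=\frac{\ln2}{2B_q}.
\end{equation}
For the first term of Eq.~\eqref{wick}, the function $[1-(1+x)e^{-x}]/x$ has its maximum, $0.298$, where $e^x=1+x+x^2$. Equations \eqref{pairs} and \eqref{Kbound} thus give $|\overline V_2|<\cN/20B_q$.

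Applying the Cauchy--Schwarz inequality to Eq.~\eqref{v2def}, we obtain for $N_c=3$
\begin{equation}
|v_2\{{\rm ref}\}|\le\av{|V_2|^2}^{1/2}<\frac{\cN}{B_q}\left[\frac1{400}+\frac{\ln^22}{2d_A}\right]^{1/2}<0.181\,\frac{\cN}{B_q}.
\label{any}
\end{equation}
This holds for every reference that is a function of the positions and color charges in the proton. It does not cover correlations through individual color domains of the nucleus, which were averaged over in Eq.~\eqref{pol}.

\subsection{Consequences for the \texorpdfstring{$J/\psi$}{J/psi}}

With the parameters of Section~\ref{s2}, the bounds \eqref{main} and \eqref{any} are $C_R\chi$ times $1.96\times10^{-3}$~GeV$^2$ and $2.32\times10^{-2}$~GeV$^2$, respectively. Table~\ref{tab} converts them with the coalescence rule $v_2^{J/\psi}(p_T)=2v_2^c(p_T/2)$ \cite{Kolb}, which is the one used in \cite{Parisi}.

\begin{table}[h]
\caption{Values of the closed-form bounds for the $J/\psi$, with $C_R=4/3$. The function $\chi$ is evaluated at $p=p_T/2$.}
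\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$p_T$ of the $J/\psi$ [GeV] & 2 & 4 & 6 & 8\\ \hline
$\chi$ [GeV$^{-2}$], limit (D) & 0.026 & 0.091 & 0.127 & 0.125\\
$\chi$ [GeV$^{-2}$], limit (S) & 0.066 & 0.161 & 0.212 & 0.218\\
Bound on $-10^3\,v_2\{\cE_2\}$, limit (D) & 0.13 & 0.48 & 0.67 & 0.65\\
Bound on $-10^3\,v_2\{\cE_2\}$, limit (S) & 0.34 & 0.84 & 1.11 & 1.14\\
Bound on $10^3\,|v_2\{{\rm ref}\}|$, Eq.~\eqref{any} & 1.6 & 5.7 & 7.9 & 7.7
\end{tabular}
\end{ruledtabular}
\end{table}

The measured $v_2$ is positive for $2<p_T<8$~GeV and reaches several percent \cite{CMS}. The glasma contribution relative to the participant plane has the opposite sign, and it is smaller by well over an order of magnitude. A selection on multiplicity may favor denser or smaller protons. If it is modeled by changing $\lambda$ and $B_{cq}$, the bound rescales as $\lambda/B_{cq}$ and the sign is unchanged.

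The sign does not rely on coalescence. A pointlike color-octet $c\bar c$ pair obeys the same equations, with $C_R=N_c$ and with the mass and spectrum of the pair. For a spectrum $(1+p^2/p_0^2)^{-n}$, the condition $2(n+1)M^2>p_0^2$ ensures $f''>0$, so Eq.~\eqref{main} applies. A pointlike singlet is not deflected.

We do not reproduce the magnitude found in Ref.~\cite{Parisi} with a charm reference. At $p=2$~GeV and with $C_R=4$, Eq.~\eqref{any} gives $0.0085$, to be compared with $0.018$--$0.025$. That simulation lies outside our assumptions in several respects. It is nonlinear in the proton field, contains a finite number of nuclear domains, produces quarks according to the fluctuating energy density, and holds them at $z=0$. We have not determined which of these accounts for the difference.

\section{Conclusions}\label{s6}

We solved for the response of heavy quarks to the glasma at leading order in the color charge density of the proton. In a homogeneous ensemble, $R_{pA}$ and all flow harmonics have closed forms valid at any velocity. They account for the common crossing point of $R_{pA}$ seen on the lattice. They also show that the anisotropy of the $B$ gluons reaches charm quarks with reversed sign.

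For p-wall collisions we then determined the flow relative to the participant plane, which a charm--charm correlation leaves open. It is negative and bounded by Eq.~\eqref{main}, both for a dense nucleus at any quark velocity and for slow quarks at any saturation scale. For the $J/\psi$ its magnitude is at most about $10^{-3}$. In these limits, and if light hadrons follow the geometry, deflection by the glasma is not the source of the observed $J/\psi$ flow. Correlations created in the production process \cite{Zhang}, singlet--octet transitions \cite{SO} and later interactions are separate mechanisms that our bounds do not constrain.

LHC kinematics realize neither limit exactly, and we have not controlled higher orders in the proton density. Existing lattice codes can test both points by correlating the charm flow vector with $\cE_2$, for which Eq.~\eqref{corr} gives a prediction with no additional parameter.

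\end{document}
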